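\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{booktabs,tabularx,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calS}{\mathcal S}
\renewcommand{\d}{{\rm d}}
\numberwithin{equation}{section}

\title{On the Sharp Measurement Threshold for Radial Heat Sources:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work, we give a short and self-contained proof of a theorem of Jin and Zhou: in $\R^d$ ($d\geq2$), heat traces at any $dN+1$ points in affine general position identify a positive combination of at most $N$ translates of a known radial profile among all finite positive combinations, and $dN$ points may fail to do so. Spreading each source over a sphere about the sensor removes the need for moment identities. One sign comparison then settles locations and strengths together, and a failing design is given by a closed formula. The argument also proves more: the profile may have zero total mass, and the strengths may have either sign when both configurations have at most $N$ sources.\\
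\textbf{Key words}: inverse source problem, heat equation, spherical mean, moment curve, sharp threshold
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic inverse source problem is to locate several heat sources of the same shape from the temperature history at a few sensors. Fix a radial profile $\rho$ on $\R^d$. A \emph{configuration} $(A,q)$ consists of a finite set $A\subset\R^d$ and strengths $q_a>0$, $a\in A$. It generates the temperature $u=u_{A,q}$ through
\begin{equation}\label{eq:heat}
\left\{
\begin{aligned}
\partial_tu-\Delta u&=\sum_{a\in A}q_a\rho(\cdot-a),&&\text{in }\R^d\times(0,\infty),\\
u(\cdot,0)&=0,&&\text{in }\R^d.
\end{aligned}
\right.
\end{equation}
One records $u$ on $B\times J$, for a finite set $B\subset\R^d$ of sensors and a nonempty open interval $J\subset(0,\infty)$, and asks: \emph{how large must a set $B$ in general position be to identify every configuration with at most $N$ sources?} Jin and Zhou \cite[Theorem 2.1]{JinZhou} showed that the answer for $d\geq2$ is $dN+1$.

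In this work, we reprove their theorem in full; see Theorem \ref{thm:main}. The proof rests on three observations about the difference $h$ of two strength functions. First, a sensor notices no change when each source is spread uniformly over the sphere about the sensor on which it lies. The Fourier transform of the resulting source is a product of two radial functions, and a vanishing trace forces this product to vanish. It follows that $h$ sums to zero over every sphere about the sensor. Second, if $h(x)>0$, then each sensor is equidistant from $x$ and one of the at most $N$ points where $h<0$, which leaves room for only $dN$ sensors. Third, this number is attained by explicit points on a polynomial curve of degree $d$, where general position is automatic. The outside tools are the inversion and uniqueness theorems for the Fourier transform, the identity theorem, and the Stone--Weierstrass theorem.

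The closest work is \cite{JinZhou}, which contains the only earlier proof known to us. From it we keep the plan of passing from traces to distances, the use of perpendicular bisectors, and the pair of interlaced regular polygons. We replace its analytic argument, its separate recovery of locations and strengths, and its inductive choice of sensors. Earlier, Salman \cite[Theorem 3.3]{Salman} recovered $N$ radial sources with pairwise distinct nonzero real strengths from spherical means centered at $\frac12dN(N-1)+d+1$ points in general position. He also counts sensors on bisectors, and the product structure used below appears in his paper as an identity for Hankel transforms, from which he goes on to compute moments and solve Prony systems.

Two older lines of research supply further ideas. The relation between stationary zeros of the heat flow and vanishing spherical means is well known, as is the nonuniqueness caused by the mirrors of a dihedral group; see Agranovsky and Quinto \cite{AQ96}, the survey \cite{KK08}, and, for the wave equation with finitely supported data, \cite{AQ01}. Our sign comparison is the analogue for spheres of the classical argument behind the theorems of R\'enyi \cite{Renyi} and Heppes \cite{Heppes}, by which $N+1$ suitable projections determine a distribution with $N$ atoms. Alternate vertices of a regular polygon give the standard extremal example in that setting too. Finally, the moment curve is a standard source of points in general position. Our step is to choose an affine copy of it that meets each mirror in $d$ points.

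We state the results and compare the two proofs in Section \ref{sec:main}. Section \ref{sec:direct} records the solution formula, Section \ref{sec:equivalence} converts traces into sums over spheres, and Section \ref{sec:bounds} completes the proof.

\section{Main results and discussions}\label{sec:main}

Our standing hypothesis is weaker than that of \cite{JinZhou}, where $\int_{\R^d}\rho\,\d x\neq0$ is required.

\begin{assumption}\label{ass:profile}
The profile $\rho\in\calS(\R^d)$ is real valued, radial, and not identically zero.
\end{assumption}

\begin{definition}\label{def:AGP}
We say that a finite set $B\subset\R^d$ is in \textit{affine general position} (AGP) when any $k\leq d+1$ distinct points of $B$ are affinely independent.
\end{definition}

In particular, an affine hyperplane contains at most $d$ points of an AGP set. The next statement is \cite[Theorem 2.1]{JinZhou}, under the weaker hypothesis on $\rho$.

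\begin{theorem}\label{thm:main}
Suppose that $\rho$ satisfies Assumption \ref{ass:profile}, $d\geq2$, $N\geq1$, and $J\subset(0,\infty)$ is a nonempty open interval.
\begin{enumerate}
\item[{\rm(i)}] If $B$ is an AGP set with $|B|\geq dN+1$, and two configurations satisfy $|A|\leq N$ and $u_{A,q}=u_{A',q'}$ on $B\times J$, then $(A,q)=(A',q')$. The size of $A'$ is unrestricted.
\item[{\rm(ii)}] For some AGP set $B$ with $|B|=dN$ and some $N$-point sets $A\neq A'$, the unit-strength solutions $u_{A,\mathbf1}$ and $u_{A',\mathbf1}$ agree on $B\times(0,\infty)$.
\end{enumerate}
Hence $dN+1$ is the least $m$ for which all AGP sets of size $m$ identify each configuration with at most $N$ sources among all configurations.
\end{theorem}

The same proof handles sinks as well as sources, a case that the support argument of \cite{JinZhou} does not cover (see Remark 5.2 there).

\begin{corollary}\label{cor:signed}
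Theorem \ref{thm:main}{\rm(i)} remains true for nonzero real strengths of either sign, provided that $|A'|\leq N$ as well.
\end{corollary}

Table \ref{tab:comparison} shows where the proof has been simplified. No result of \cite{JinZhou} is used below.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.18}
\caption{The two proofs of the threshold $dN+1$.}
\label{tab:comparison}
\begin{tabularx}{\linewidth}{@{}lYY@{}}
\toprule
\textbf{Step}&\textbf{Proof in \cite{JinZhou}}&\textbf{Present proof}\\
\midrule
Traces to distances&Radial moments, invariant polynomials, triangular induction, Vandermonde system (Lemmas 3.2 and 4.1--4.4)&One Fourier identity (Lemma \ref{lem:spheres})\\
\addlinespace
Upper bound&Three bisector counts, for $A'\subseteq A$, for $A\subseteq A'$, and for $q=q'$ (Lemma 5.1)&One bisector count (Lemma \ref{lem:count})\\
\addlinespace
Failing design&Inductive selection on $N$ hyperplanes, avoiding null sets (Lemma 5.2)&Formula \eqref{eq:design} and a degree count (Lemma \ref{lem:curve})\\
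\bottomrule
\end{tabularx}
\end{table}

\section{Preliminaries on the direct problem}\label{sec:direct}

For a finitely supported function $h:\R^d\to\R$, let $u_h\in C^1([0,\infty);\calS(\R^d))$ solve \eqref{eq:heat} with the source $f=\sum_ah(a)\rho(\cdot-a)$. Extending strengths by zero, we have $u_{A',q'}-u_{A,q}=u_h$ with $h=q'-q$.

With the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,\d x$, the problem reads $\partial_t\widehat u_h+|\xi|^2\widehat u_h=\widehat f$, $\widehat u_h(\cdot,0)=0$. Thus $\partial_t\widehat u_h=e^{-t|\xi|^2}\widehat f$, that is,
\begin{equation}\label{eq:solution}
\partial_tu_h(b,t)=\sum_ah(a)K_t(b-a),
\quad\text{where }\widehat K_t(\xi)=e^{-t|\xi|^2}\widehat\rho(\xi).
\end{equation}
The Fourier transform commutes with orthogonal maps, so $\widehat\rho$ and $K_t$ are radial Schwartz functions.

\section{The analytic--geometric reduction}\label{sec:equivalence}

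The following lemma contains all the analysis that we need.

\begin{lemma}\label{lem:spheres}
Let $h:\R^d\to\R$ have finite support, and let $b\in\R^d$. If $u_h(b,\cdot)=0$ on $J$, then
\begin{equation}\label{eq:spheres}
\sum_{a:\,|a-b|=r}h(a)=0\quad\text{for every }r\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $b=0$. Let $\sigma_r$ be the uniform probability measure on the sphere $\{|x|=r\}$, with $\sigma_0=\delta_0$, and put
\[
\mu=\sum_ah(a)\sigma_{|a|}.
\]
The sum in \eqref{eq:spheres} equals $\mu(\{|x|=r\})$, so it is enough to show that $\mu=0$. Since $K_t$ is radial, \eqref{eq:solution} and Fourier inversion give
\begin{equation}\label{eq:key}
\partial_tu_h(0,t)=\int_{\R^d}K_t(-x)\,\mu(\d x)
=(2\pi)^{-d}\int_{\R^d}e^{-t|\xi|^2}g(\xi)\,\d\xi,
\quad g:=\widehat\rho\,\widehat\mu.
\end{equation}
As $\widehat\mu$ is radial, bounded and continuous, $g$ is a radial function in $L^1(\R^d)\cap C_0(\R^d)$. The last integral is holomorphic in $\Re t>0$ and zero on $J$, hence zero for all $t>0$.

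The functions $r\mapsto e^{-tr^2}$, $t>0$, are positive, separate points, and are closed under multiplication, so their span is dense in $C_0([0,\infty))$ by the Stone--Weierstrass theorem. Thus $\overline g$ is a uniform limit of linear combinations of the Gaussians in \eqref{eq:key}, whence $\int|g|^2\,\d\xi=0$. So $\widehat\mu$ vanishes on the nonempty open set $\{\widehat\rho\neq0\}$. But $\widehat\mu$ is real analytic on $\R^d$, because $\mu$ has compact support. Therefore $\widehat\mu\equiv0$ and $\mu=0$.
\end{proof}

\section{Universal bounds}\label{sec:bounds}

\subsection{Tools for the upper and lower bounds}

The first lemma limits the number of sensors at which a nonzero $h$ is invisible.

\begin{lemma}\label{lem:count}
Let $h:\R^d\to\R$ be nonzero, finitely supported, and negative at no more than $N$ points. If $B$ is in AGP and $u_h=0$ on $B\times J$, then $|B|\leq dN$.
\end{lemma}

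\begin{proof}
We may assume $B\neq\varnothing$. Then \eqref{eq:spheres} gives $\sum_ah(a)=0$, so we can fix $x$ with $h(x)>0$. For each $b\in B$, \eqref{eq:spheres} with $r=|x-b|$ yields a point $a$ with $h(a)<0$ and $|a-b|=|x-b|$. Hence $B$ is covered by the perpendicular bisectors of the segments $[x,a]$ with $h(a)<0$. These are at most $N$ hyperplanes, each containing at most $d$ points of $B$.
\end{proof}

For the lower bound, let $d\geq2$, write $\R^d=\C\times\R^{d-2}$, and define the curve
\[
\gamma(s)=\bigl((s+i)^d,\,s,\,s^2,\ldots,s^{d-2}\bigr),\quad s\in\R.
\]
When $d=2$, only the complex entry is present.

\begin{lemma}\label{lem:curve}
The map $\gamma$ is injective, and every finite subset of $\gamma(\R)$ is in AGP.
\end{lemma}

\begin{proof}
The real coordinates $\Re(s+i)^d,\Im(s+i)^d,s,\ldots,s^{d-2}$ are polynomials of the distinct positive degrees $d,d-1,1,\ldots,d-2$. Substituting $\gamma(s)$ into the equation of a hyperplane thus gives a nonzero polynomial of degree at most $d$, which has at most $d$ roots. So any $d+1$ distinct parameters, and hence any fewer, give affinely independent points.
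\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:signed}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The function $h=q'-q$ can be negative only on $A$, and $u_h=0$ on $B\times J$. Since $|B|>dN$, Lemma \ref{lem:count} forces $h=0$. Thus $q$ and $q'$ coincide, and so do their supports $A$ and $A'$.

(ii) Take the disjoint $N$-point sets $A=\{(z,0):z^N=1\}$ and $A'=\{(z,0):z^N=-1\}$ in $\C\times\R^{d-2}$, and let
\begin{equation}\label{eq:design}
B=\{\gamma(\cot\theta_k):k=1,\ldots,dN\},\quad\theta_k=\frac{(2k-1)\pi}{2dN}.
\end{equation}
The angles $\theta_k$ are distinct and lie in $(0,\pi)$, so $B$ is an AGP set of $dN$ points by Lemma \ref{lem:curve}. Fix $b=\gamma(\cot\theta_k)$, and let $w$ be its complex entry. Since $\cot\theta+i=e^{i\theta}/\sin\theta$, the number
\[
w^N=\frac{e^{i(2k-1)\pi/2}}{\sin^{dN}\theta_k}
\]
is nonzero and purely imaginary, so that $(w/\overline w)^N=-1$. The isometry
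\[
(z,y)\mapsto\bigl((w/\overline w)\,\overline z,\;y\bigr)
\]
therefore maps $A$ onto $A'$, and it fixes $b$. Hence $A$ and $A'$ have the same distances from $b$, counted with multiplicity. By \eqref{eq:solution} and the radiality of $K_t$, the traces $u_{A,\mathbf1}(b,\cdot)$ and $u_{A',\mathbf1}(b,\cdot)$ have the same derivative. Both start at zero, so they are equal.

Subsets of $B$ provide failing AGP designs of every size $m\leq dN$. Together with (i), this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signed}]
The function $h=q'-q$ is nonzero at no more than $2N$ points, so one of $h$ and $-h$ is negative at no more than $N$ points. Lemma \ref{lem:count}, applied to that function, gives $h=0$.
\end{proof}

\begin{remark}
In the plane, $\gamma(s)=(s^2-1,2s)$ is a parabola whose focus is the common center of the two polygons. Each of the $N$ mirrors exchanging the polygons cuts the parabola twice, and \eqref{eq:design} lists these $2N$ points. For $N=2$, they are $(c,\pm c)$ with $c\in\{2+2\sqrt2,\,2-2\sqrt2\}$.
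\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the threshold $dN+1$ of Jin and Zhou from one Fourier identity, one count of bisectors, and one explicit curve. The proof also shows what the hypotheses are for. The total mass of the profile plays no role, and positivity of the strengths serves only to bound the number of points at which $q'-q$ is negative.

\end{document}
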